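# A short proof of the classification of banal representations of $\mathrm{GL}_n(D)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mínguez and Sécherre classified the banal irreducible representations of $\mathrm{GL}_n(D)$ by multisegments, in both the Zelevinsky and the Langlands form. We give a short proof of their theorem in full generality. Besides general properties of parabolic induction, it assumes only the rank-one theory needed to define segments. The classification follows from one lemma, which moves a single cuspidal representation past a single segment.

## 1. Introduction

### The theorem

Let $F$ be a non-archimedean local field of residue characteristic $p$, let $D$ be a finite-dimensional central division $F$-algebra, and put $G_n=\mathrm{GL}_n(D)$. Representations are smooth, over an algebraically closed field $R$ of characteristic different from $p$. We write $\times$ for normalized parabolic induction and $r_\alpha$ for normalized Jacquet functors. Cuspidal representations are irreducible by convention.

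To each cuspidal $\rho$ is attached an unramified character $\nu_\rho$, unchanged by unramified twists of $\rho$, with the following property [MS3, §4.5].

**(R)** For cuspidal $\rho'$, the product $\rho\times\rho'$ is reducible if and only if $\rho'\simeq\rho\nu_\rho^{\pm1}$.

A *segment* is a sequence $\Delta=(\rho\nu_\rho^a,\rho\nu_\rho^{a+1},\dots,\rho\nu_\rho^b)$ of isomorphism classes. It *precedes* $\Delta'$ if the concatenation $(\Delta,\Delta')$ has a subsequence which is a segment longer than both. A sequence $(\Delta_1,\dots,\Delta_r)$ is *ordered* if $\Delta_i$ does not precede $\Delta_j$ for $i<j$. A *multisegment* is a finite multiset of segments. Its *support* is the multiset of all their terms.

A finite multiset of cuspidal representations is *banal* if it contains no entire line $\mathbb Z_\rho=\{\rho\nu_\rho^i:i\in\mathbb Z\}$. A multisegment is banal if its support is. An irreducible representation is banal if its cuspidal support is.

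**Theorem** (Mínguez–Sécherre [MS1]). *The product of the terms of a banal segment $\Delta$ has a unique irreducible subrepresentation $Z(\Delta)$ and a unique irreducible quotient $L(\Delta)$. Let $(\Delta_1,\dots,\Delta_r)$ be ordered, with banal sum $\mathfrak m$.*

1. *$Z(\Delta_1)\times\dots\times Z(\Delta_r)$ has a unique irreducible subrepresentation $Z(\mathfrak m)$. It is banal, occurs with multiplicity one, and depends only on $\mathfrak m$.*
2. *$L(\Delta_1)\times\dots\times L(\Delta_r)$ has a unique irreducible quotient $L(\mathfrak m)$. It is banal, occurs with multiplicity one, and depends only on $\mathfrak m$.*
3. *Both $Z$ and $L$ are bijections from the banal multisegments of degree $n$ to the isomorphism classes of banal irreducible representations of $G_n$.*

### Previous proofs

For $R=\mathbb C$ and $D=F$ the theorem is due to Zelevinsky [Ze] and, in the Langlands form, Rodier [Ro]. The complex Langlands form for general $D$ is due to Tadić [Ta]; see [BHLS] for $F$ of positive characteristic.

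The proof of the full theorem in [MS1] rests on three substantial results:

- Products of pairwise unlinked segments are irreducible. This is imported from [MS2].
- A banal product of two or more cuspidal representations has no cuspidal subquotient. This is also imported from [MS2], where it depends on the modular theory of finite general linear groups.
- A banal product of two linked segments has length two. This is obtained from Bernstein–Zelevinsky derivatives when $D=F$, and transferred to general $D$ by type theory.

The appendix to [LM], by Lapid, Mínguez and Tadić, outlines a proof with fewer prerequisites for $R=\mathbb C$. It follows the lines of [MS1], replacing type theory by unitarity arguments that are not available for general $R$.

The general modular classification in [MS2] uses the classification of simple modules over affine Hecke algebras. Droschl [Dr] removed that input from the proof of surjectivity. He starts from the representations $Z(\mathfrak m)$ constructed in [MS2] and computes their $\rho$-derivatives.

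### What is new

The contribution of this paper is the proof. It neither uses nor reproves the three results listed above. It also needs no Bernstein–Zelevinsky derivatives, unitarity, change of group, order on multisegments or counting argument.

We analyse only powers of one cuspidal representation and products of one cuspidal representation with one segment. Two short inductions then finish the proof.

- Moving cuspidal factors to the left proves uniqueness, multiplicity one, independence of the order and injectivity together.
- Moving one cuspidal factor to the right proves surjectivity.

Type theory enters only through (R) and the rank-one Hecke relation that underlies it.

Several of the tools are known. Words and shuffles are standard for Hecke algebras [GV, Kl, KR]. The two parts of Proposition 1 are analogues of Kato's theorem [Ka] and of a consequence of the Serre relations (see [Kl]). Lemma 4 is the highest-derivative argument of [GV, Ja, Mi]. Removing and adding one cuspidal factor at a time is in the spirit of [Va] and [Dr]. We prove all of these tools in the form we need.

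## 2. What is assumed

We use the formal properties of parabolic induction and Jacquet functors [V1, Chapter II]. They are exact, transitive and preserve finite length. They satisfy Frobenius reciprocity and the geometric lemma, and induction commutes with contragredients. Irreducible representations are admissible, and those of a product of groups $G_n$ are tensor products.

We also use three general facts.

**(F1)** Every irreducible $\pi$ embeds in a product of cuspidal representations. The multiset of factors is unique, and is called the cuspidal support of $\pi$. Using quotients gives the same multiset, so cuspidal support commutes with contragredients [V1, II.2.20; MS2, §2].

**(F2)** For $Y,Y'$ of finite length, $Y\times Y'$ and $Y'\times Y$ have the same composition factors [MS2, Proposition 2.6].

**(F3)** If $\sigma,\tau$ are irreducible and $Y$ is a nonzero quotient of $\sigma\times\tau$, then $\tau\otimes\sigma$ embeds in the corresponding Jacquet module of $Y$. This is the second adjunction for admissible representations [V1, II.3.8].

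Finally, we use (R) and the following rank-one statement.

**(H)** Let $\rho$ be a cuspidal representation of $G_m$. There are a scalar $q\in R^\times$, a representation $\Sigma$ of $G_m$ compactly induced from a finite-dimensional representation of a compact open subgroup, and an automorphism $X$ of $\Sigma$, with these properties.

1. For $i\in\mathbb Z$, the space $\mathrm{Hom}(\Sigma,\rho\nu_\rho^i)$ is a line. The scalars $x_i$ by which $X$ acts on these lines satisfy $x_{i+1}=q^{\pm1}x_i$. Moreover, $\rho\nu_\rho^i\simeq\rho$ if and only if $q^i=1$.
2. For every representation $Y$ of $G_{2m}$, the space $\mathrm{Hom}(\Sigma\otimes\Sigma,r_{(m,m)}Y)$ carries an operator $T$, functorial in $Y$, such that
$$(T+1)(T-q)=0,\qquad TX_1T=qX_2.$$
Here $X_1$ and $X_2$ are induced by $X\otimes1$ and $1\otimes X$.

This is the two-factor case of the Hecke algebra description in [MS3, §4], from which the reducibility points in (R) are obtained; see also the summary in [MS4, §§1.2–1.4]. In the language of those papers, $\Sigma$ is induced from a maximal simple type $(J,\lambda)$ of $\rho$, and $q=q(\rho)$. The pair $(J\times J,\lambda\otimes\lambda)$ has a cover in $G_{2m}$ whose Hecke algebra is generated by $T,X_1^{\pm1},X_2^{\pm1}$. By the basic property of covers [V2, II.10], the space in (2) is the module attached to $Y$.

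## 3. Two consequences of the rank-one relation

This is the only section that uses (H).

**Proposition 1.** *Let $\rho$ be a cuspidal representation of $G_m$ with $\rho\nu_\rho\not\simeq\rho$.*

*(a) The $n$-fold product $\rho^{\times n}$ is irreducible for all $n\geq1$.*

*(b) Suppose also that $\rho\nu_\rho^2\not\simeq\rho$, and let $\rho'=\rho\nu_\rho^{\pm1}$. If $Y$ is a subquotient of $\rho\times\rho\times\rho'$ and $r_{(m,m,m)}Y\ne0$, then $\rho\otimes\rho'\otimes\rho$ occurs in $r_{(m,m,m)}Y$.*

*Proof.* By (H1), $q\neq1$. For a subquotient $Y$ of a product of $n$ members of $\mathbb Z_\rho$, put
$$M(Y)=\mathrm{Hom}(\Sigma^{\otimes n},r_{(m,\dots,m)}Y).$$
This space carries commuting invertible operators $X_1,\dots,X_n$. By (H1) and left exactness, it is finite-dimensional, and it is nonzero if $r_{(m,\dots,m)}Y\neq0$. For the same reasons, each joint eigenvalue is $(x_{i_1},\dots,x_{i_n})$ for some composition factor $\rho\nu_\rho^{i_1}\otimes\dots\otimes\rho\nu_\rho^{i_n}$ of that Jacquet module.

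Apply (H2) to $r_{(m,\dots,2m,\dots,m)}Y$, with $2m$ in position $i$. By functoriality, $T$ commutes with the other factors $G_m$. It therefore gives an operator $T_i$ on $M(Y)$ which commutes with $X_j$ for $j\ne i,i+1$.

Let $s_i$ exchange $X_i$ and $X_{i+1}$. For $f\in R[X_1,\dots,X_n]$, put
$$\partial_if=\frac{f-s_if}{X_{i+1}-X_i},\qquad \varphi_i=(X_{i+1}-X_i)T_i-(q-1)X_{i+1}.$$
The relations in (H2) give the usual identities
$$T_if-(s_if)T_i=(q-1)X_{i+1}\,\partial_if,\tag{1}$$
$$\varphi_if=(s_if)\varphi_i,\qquad \varphi_i^2=(qX_i-X_{i+1})(qX_{i+1}-X_i).\tag{2}$$
Indeed, (1) holds for $f=X_j$ because $qT_i^{-1}=T_i-q+1$, and it extends to products. The first identity in (2) follows from (1). For the second, put $d=X_{i+1}-X_i$. Then $\varphi_iT_i=qd-(q-1)X_iT_i$, so
$$\varphi_i^2=-d\varphi_iT_i-(q-1)X_i\varphi_i=-qd^2+(q-1)^2X_iX_{i+1},$$
which factors as stated.

Both parts of the proposition follow from one observation.

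> $(*)$ Let $N\subset M(Y)$ be stable under $T_i$ and all $X_j$. Suppose $X_i$ and $X_{i+1}$ have the same single eigenvalue $x$ on $N$. If a polynomial $f$ kills $N$, then so does $\partial_if$.

To see this, note that the only eigenvalue of $\varphi_i^2$ on $N$ is $(q-1)^2x^2\neq0$. So $\varphi_i$ is invertible on $N$, and $s_if$ kills $N$ by (2). Now apply (1).

(a) Let $n\ge2$, and assume by induction that $\tau=\rho^{\times(n-1)}$ is irreducible. By the geometric lemma, $r_{((n-1)m,m)}(\rho^{\times n})$ has $n$ composition factors, all isomorphic to $\tau\otimes\rho$.

Suppose $Y$ is a nonzero proper subrepresentation of $\rho^{\times n}$. By (F3), the quotient accounts for at least one of these factors, so $Y$ accounts for at most $n-1$. Now $X_n$ acts by the scalar $x_0$ on $\mathrm{Hom}(\Sigma^{\otimes n},r_{(m,\dots,m)}\tau\otimes\rho)$. By left exactness, $(X_n-x_0)^{n-1}$ kills $M(Y)$.

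The $(n-1)$-st divided difference of a monic polynomial of degree $n-1$ is $1$. Hence, by $(*)$,
$$\partial_1\partial_2\cdots\partial_{n-1}(X_n-x_0)^{n-1}=1$$
kills $M(Y)$. But $r_{(m,\dots,m)}Y\ne0$ by Frobenius reciprocity, so $M(Y)\ne0$. This is a contradiction.

(b) Now $q^2\ne1$. Let $x\neq y$ be the scalars attached to $\rho$ and $\rho'$. If the assertion fails, the only possible joint eigenvalues on $M(Y)\neq0$ are $(x,x,y)$ and $(y,x,x)$.

Let $N$ be the generalized eigenspace for $(x,x,y)$. It is the generalized $y$-eigenspace of $X_3$, so it is stable under $T_1$. The operator $\varphi_2$ maps $N$ into the generalized eigenspace for $(x,y,x)$, which is zero. Hence $(qX_2-X_3)(qX_3-X_2)$ kills $N$.

Since $q^2\ne1$, the scalars $qx-y$ and $qy-x$ are not both zero. So one of the two factors is invertible on $N$, and the other kills $N$. Applying $\partial_1$ to the latter gives $q$ or $-1$. Thus $N=0$ by $(*)$.

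The same argument, with $T_2,\varphi_1,\partial_2$ in place of $T_1,\varphi_2,\partial_1$, excludes $(y,x,x)$. This contradicts $M(Y)\ne0$. ∎

## 4. Words

An *alphabet* is a banal family $(\rho_i)_{i\in A}$ of pairwise non-isomorphic cuspidal representations, indexed by a finite set $A\subset\mathbb Z$, such that
$$\rho_i\times\rho_j\text{ is reducible}\iff|i-j|=1.$$
The $\rho_i$ may lie on different lines and have different degrees. Fix an alphabet, write $i$ for $\rho_i$, and call it a *letter*.

By banality, Proposition 1(a) applies to every letter. If $|i-j|=1$, the line through $\rho_i$ and $\rho_j$ has a third element, again by banality. So Proposition 1(b) applies to this pair.

Let $\mathfrak s$ be a multiset of $n$ letters. A representation $Y$ of finite length has *content* $\mathfrak s$ if all its composition factors occur in the product of these letters. The order of the product is irrelevant by (F2). Every representation below comes with an evident content.

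For an ordering $w=i_1\cdots i_n$ of $\mathfrak s$, let $Y_w$ be the multiplicity of $\rho_{i_1}\otimes\dots\otimes\rho_{i_n}$ in the corresponding Jacquet module of $Y$. Put
$$\operatorname{ch}Y=\sum_wY_w\,w,$$
and call $w$ a *word of $Y$* if $Y_w>0$. The map $\operatorname{ch}$ is additive in exact sequences. We do not assume that every composition factor has a word. This is why no information on cuspidal subquotients is needed.

By the geometric lemma, every composition factor of a Jacquet module of $Y$ with $k$ nonempty blocks is $\sigma_1\otimes\dots\otimes\sigma_k$, where the $\sigma_j$ have nonempty contents with sum $\mathfrak s$. So Jacquet modules with more than $n$ blocks vanish, and those with $n$ blocks are made up of words. This has four consequences.

**(W1)** *$\operatorname{ch}(Y\times Y')$ is the shuffle product of $\operatorname{ch}Y$ and $\operatorname{ch}Y'$: the sum, with multiplicities, of all interleavings of a word of $Y$ with a word of $Y'$.*

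Indeed, counting blocks in the geometric lemma shows that each block comes entirely from $Y$ or entirely from $Y'$.

**(W2)** *A nonzero subrepresentation of $i_1\times\dots\times i_n$ has the word $i_1\cdots i_n$. If irreducible representations $\sigma,\tau$ have words $u,v$, then every nonzero subrepresentation of $\sigma\times\tau$ has the word $uv$, and every nonzero quotient has the word $vu$.*

This follows from Frobenius reciprocity and (F3).

**(W3)** *An irreducible representation of content $\mathfrak s$ has a word if and only if its cuspidal support is $\mathfrak s$.*

For "only if", apply Frobenius reciprocity to an irreducible quotient of a nonzero Jacquet module with $n$ blocks. The converse is (W2).

**(W4)** *If $uwv$ is a word of $Y$, there is an irreducible $\sigma$ with the content of $w$ such that $w$ is a word of $\sigma$ and $u(\operatorname{ch}\sigma)v\le\operatorname{ch}Y$.*

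Take the Jacquet module in which the blocks of $w$ are merged, and choose a composition factor contributing $uwv$. Let $\sigma$ be its component in the merged block. Counting blocks shows that $\sigma$ has the content of $w$, and transitivity gives the inequality.

**Lemma 2.** *The words of any $Y$ obey the following rules.*

*(a) If $|i-j|>1$ and $u\,ij\,v$ is a word, then so is $u\,ji\,v$.*

*(b) A word $u\,ii\,v$ has multiplicity at least two.*

*(c) If $|i-j|=1$ and $u\,iij\,v$ or $u\,jii\,v$ is a word, then so is $u\,iji\,v$.*

*Proof.* Apply (W4). In (a), $\sigma$ is the irreducible representation $i\times j$, with $\operatorname{ch}\sigma=ij+ji$. In (b), it is $i\times i$, with $\operatorname{ch}\sigma=2\,ii$. In (c), $\sigma$ has the word $iji$ by Proposition 1(b). ∎

## 5. Moving a letter past a segment

Following [LM], call a representation of finite length *SI* if it has a unique irreducible subrepresentation, its socle, and this occurs with multiplicity one. Exactness of a Jacquet functor $r$ gives the usual test:

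> If some irreducible representation occurs exactly once in $rY$, and occurs in $rY'$ for every nonzero $Y'\subset Y$, then $Y$ is SI.

A nonzero subrepresentation of an SI representation is SI, with the same socle.

Let $[a,b]\subset A$ be an interval of integers. The word $a\cdots b$ occurs once in $a\times\dots\times b$, and it occurs in every nonzero subrepresentation. So this product is SI. Call its socle $Z[a,b]$. For an empty interval we use the trivial representation of $G_0$. Uniqueness of the socle gives
$$Z[a,b]\hookrightarrow a\times Z[a+1,b].\tag{3}$$

We also have
$$\operatorname{ch}Z[a,b]=a\,(a+1)\cdots b.\tag{4}$$
For $b=a+1$, the product is reducible, and its quotient by the socle takes the other word by (W2). In general, for $a\le i<b$, the socle $Z[a,b]$ lies in $a\times\dots\times Z[i,i+1]\times\dots\times b$. By (W1), $i$ comes before $i+1$ in each of its words. This proves (4).

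**Lemma 3.** *Let $Z=Z[a,b]$ with $a\le b$, and let $c$ be a letter.*

*(a) If $c\notin\{a-1,b+1\}$, then $c\times Z$ is irreducible and isomorphic to $Z\times c$.*

*(b) If $c=a-1$, every composition factor of $c\times Z$ that has a word is isomorphic to $Z[c,b]$ or embeds in $Z\times c$.*

*Proof.* By (W1) and (4), the words of $c\times Z$ are obtained by inserting $c$ into $a\cdots b$.

(a) It suffices to show that one composition factor accounts for all of $\operatorname{ch}(c\times Z)$. Indeed, a nonzero proper subrepresentation and its quotient would both have words by (W2). The isomorphism then follows from (F2).

If $c<a-1$ or $c>b+1$, all words have multiplicity one, and Lemma 2(a) connects them.

If $a\le c\le b$, the word $a\cdots cc\cdots b$ has multiplicity two, and all other words have multiplicity one. A composition factor with this word has it twice, by Lemma 2(b). If $c>a$, Lemma 2(c) replaces $(c-1)\,c\,c$ by $c\,(c-1)\,c$. Lemma 2(a) then moves the first $c$ to every position further left. Likewise, if $c<b$, we can move the second $c$ past $c+1$ and then to every position further right. So this factor has all the words, with their full multiplicities.

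(b) All words have multiplicity one. The subrepresentation $Z[c,b]$ accounts for $c\,a\cdots b$. An irreducible subrepresentation $\tau$ of $Z\times c$ is a composition factor of $c\times Z$ by (F2), and it has the word $a\cdots b\,c$. By Lemma 2(a), it has every word in which $c$ is inserted after $a$. So $Z[c,b]$ and $\tau$ account for all the words. ∎

**Lemma 4.** *Let $Y$ be SI with socle $\sigma$. Suppose that $\sigma$ has a word and that no word of $Y$ begins with $c$. Then $c^{\times k}\times Y$ is SI for every $k\ge1$. Its socle $\pi$ is the socle of $c^{\times k}\times\sigma$, and the pair $(\pi,c)$ determines $k$ and $\sigma$.*

*Proof.* Put $C=c^{\times k}$, which is irreducible by Proposition 1(a). Consider the canonical surjection $r(C\times Y)\to C\otimes Y$, where $r$ is the corresponding Jacquet functor with two blocks.

By (W1), the part of $\operatorname{ch}(C\times Y)$ beginning with $k$ letters $c$ is $k!\,c^k\operatorname{ch}Y$. The quotient $C\otimes Y$ accounts for all of it. So, for every irreducible $\tau$ that has the content of $Y$ and has a word,
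$$[\,r(C\times Y):C\otimes\tau\,]=[\,Y:\tau\,].\tag{5}$$
In particular, $C\otimes\sigma$ occurs exactly once.

For a nonzero subrepresentation $V\subset C\times Y$, Frobenius reciprocity gives a nonzero map $rV\to C\otimes Y$. Its image is $C\otimes Y'$ for some nonzero $Y'\subset Y$, so it contains $C\otimes\sigma$. Hence $C\times Y$ is SI, and its socle $\pi$ lies in $C\times\sigma$.

It follows that $k$ is the largest number of letters $c$ with which a word of $\pi$ begins. By (5) applied to $\sigma$ in place of $Y$, the only $\tau$ with a word such that $C\otimes\tau$ occurs in $r\pi$ is $\sigma$. ∎

## 6. The classification

For intervals in $A$, say that $[a,b]$ *precedes* $[a',b']$ if
$$a<a'\le b+1\le b'.\tag{6}$$
Define ordered sequences accordingly. Any sequence with non-increasing right endpoints is ordered. For a sequence $\boldsymbol\Delta=(\Delta_1,\dots,\Delta_r)$ of nonempty intervals $\Delta_i=[a_i,b_i]$, put
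$$\zeta(\boldsymbol\Delta)=Z(\Delta_1)\times\dots\times Z(\Delta_r).$$
This embeds in a product of letters. So its irreducible subrepresentations have words, and their cuspidal support is the support of $\Delta_1+\dots+\Delta_r$.

**Proposition 5.** *If $\boldsymbol\Delta$ is ordered, with sum $\mathfrak m$, then $\zeta(\boldsymbol\Delta)$ is SI. Its socle $Z(\mathfrak m)$ depends only on $\mathfrak m$, and it determines $\mathfrak m$.*

*Proof.* We use induction on the size of the support, the empty case being trivial. Let $c$ be the largest left endpoint, and let $k$ be the number of intervals starting at $c$. Form $\boldsymbol\Delta'$ by replacing each $[c,b_i]$ by $[c+1,b_i]$ and discarding empty intervals. Its sum $\mathfrak m'$ depends only on $\mathfrak m$.

*The sequence $\boldsymbol\Delta'$ is ordered.* A shortened interval precedes nothing, since no left endpoint exceeds $c+1$. If an unchanged interval $[a_j,b_j]$ precedes $[c+1,b_i]$, then $a_j<c\le b_j+1\le b_i$. So it already preceded $[c,b_i]$.

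*There is an embedding*
$$\zeta(\boldsymbol\Delta)\hookrightarrow c^{\times k}\times\zeta(\boldsymbol\Delta').\tag{7}$$
Suppose $a_i=c$ and $j<i$. Then $c\ne a_j-1$ by maximality of $c$. Also $c\ne b_j+1$, since otherwise $\Delta_j$ would precede $\Delta_i$. So $Z(\Delta_j)\times c\simeq c\times Z(\Delta_j)$ by Lemma 3(a).

Now take the intervals starting at $c$ from right to left. For each one, split off $c$ by (3) and move it to the far left using these isomorphisms. This gives (7).

*Uniqueness.* By (W1) and (4), no word of $\zeta(\boldsymbol\Delta')$ begins with $c$. By induction and Lemma 4, the right side of (7) is SI. Hence so is $\zeta(\boldsymbol\Delta)$, and its socle is
$$Z(\mathfrak m)\simeq\operatorname{soc}\bigl(c^{\times k}\times Z(\mathfrak m')\bigr).$$
This depends only on $\mathfrak m$.

*Injectivity.* Every word of $Z(\mathfrak m)$ begins with some $a_i$, and at least one begins with $c$. So $Z(\mathfrak m)$ determines $c$. It then determines $k$ and $Z(\mathfrak m')$ by Lemma 4, and $\mathfrak m'$ by induction. To recover $\mathfrak m$, replace every $[c+1,b]$ in $\mathfrak m'$ by $[c,b]$, and add copies of $[c,c]$ until $k$ intervals start at $c$. ∎

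**Proposition 6.** *Every irreducible $\pi$ whose cuspidal support consists of letters is isomorphic to some $Z(\mathfrak m)$.*

*Proof.* We use the following remark twice. If $\pi$ embeds in $U\times Y\times V$, then by exactness it embeds in $U\times\tau\times V$ for some composition factor $\tau$ of $Y$. Since $\pi$ has a word, so does $\tau$, by (W1).

Argue by induction on the size of the cuspidal support, the empty case being trivial. By (F1) and the remark, $\pi\hookrightarrow c\times\pi'$ for a letter $c$ and an irreducible $\pi'$ that has a word. By (W3), induction and Proposition 5,
$$\pi'\hookrightarrow Z(\Delta_1)\times\dots\times Z(\Delta_r)\quad\text{with}\quad b_1\ge\dots\ge b_r.$$

Choose the largest $j\in\{1,\dots,r+1\}$ such that $b_i>c$ for all $i<j$ and
$$\pi\hookrightarrow Z(\Delta_1)\times\dots\times Z(\Delta_{j-1})\times c\times Z(\Delta_j)\times\dots\times Z(\Delta_r).$$
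The value $j=1$ qualifies, so such a $j$ exists.

If $j=r+1$ or $b_j\le c$, regard $c$ as $Z[c,c]$. The right endpoints are then non-increasing, and we are done.

Otherwise $b_j>c$. By the remark, we may replace $c\times Z(\Delta_j)$ by a composition factor $\tau$ that has a word. By maximality of $j$, this $\tau$ does not embed in $Z(\Delta_j)\times c$. As $c\ne b_j+1$, Lemma 3 forces $c=a_j-1$ and $\tau\simeq Z[c,b_j]$. The right endpoints are then still $b_1\ge\dots\ge b_r$, and again we are done. ∎

### Proof of the Theorem

Fix a banal multiset $\mathfrak s$ of cuspidal representations. On its underlying set, draw an arrow from $\rho$ to $\rho\nu_\rho$ whenever both belong to the set. Each vertex has at most one incoming and one outgoing arrow, and banality excludes cycles, including loops. So the graph is a disjoint union of paths.

Label the vertices by integers, consecutively along each path and with gaps between the paths. By (R), this gives an alphabet $(\rho_i)_{i\in A}$. The segments with terms in this alphabet are exactly the intervals in $A$.

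A subsequence of $(a,\dots,b,a',\dots,b')$ that is a segment longer than both has the form $[x,y]\cup[y+1,z]$, with nonempty parts $[x,y]\subset[a,b]$ and $[y+1,z]\subset[a',b']$. Such a subsequence exists exactly when (6) holds. So the two meanings of "precedes" agree.

Section 5 and Proposition 5 now give the existence of $Z(\Delta)$ and part 1. Propositions 5 and 6 show that $Z$ is a bijection from the multisegments of support $\mathfrak s$ to the irreducible representations of cuspidal support $\mathfrak s$.

For $L$, consider the family $(\rho_i^\vee)_{i\in A}$, with the same labels. Contragredients preserve reducibility of products, so by (R) they carry lines to lines. This family is therefore also an alphabet. Write $Z^*$ and $\zeta^*$ for its constructions.

Since $(\rho_a\times\dots\times\rho_b)^\vee\simeq\rho_a^\vee\times\dots\times\rho_b^\vee$, the product $\rho_a\times\dots\times\rho_b$ has the unique irreducible quotient $L[a,b]=Z^*[a,b]^\vee$. Hence
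$$L(\Delta_1)\times\dots\times L(\Delta_r)\simeq\zeta^*(\boldsymbol\Delta)^\vee.$$
Proposition 5 gives part 2, with $L(\mathfrak m)=Z^*(\mathfrak m)^\vee$. By (F1) and Propositions 5 and 6, $L$ is a bijection between the same two sets as $Z$.

Letting $\mathfrak s$ run over the banal multisets of total degree $n$ gives part 3. ∎
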